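\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\tX}{\tilde X}

\title{Quantum-Inspired Ridge Regression from a Primal--Dual Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the dynamic ridge regression theorem of Chepurko, Clarkson, Horesh, Lin and Woodruff. The algorithm samples one row and one column per step, and averages independent runs. The analysis follows a single quadratic form, and uses no probability beyond second moments and Markov's inequality. It also gives a stronger theorem: the additive error term disappears, and the running time grows as $\eps^{-2}$ rather than $\eps^{-4}$.
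\end{abstract}

\section{Introduction}

Beginning with \cite{HHL09}, a series of quantum algorithms have solved problems in linear algebra in time polylogarithmic in the dimensions of the input. For dense matrices they rely on a data structure that also lets a classical algorithm draw rows with probability proportional to their squared lengths. Tang \cite{Tan19} showed that this sampling, studied earlier in \cite{FKV04}, can make classical running times polylogarithmic in the dimensions as well.

Chepurko, Clarkson, Horesh, Lin and Woodruff \cite{CCHLW22} proved such a bound for ridge regression. Their proof compares length-squared sampling with ridge leverage score sampling. It then applies a matrix concentration inequality \cite{RV07}, a theorem on row sketches \cite{ACW17}, a conversion from objective error to solution error, a theorem on column sketches \cite{CYD18}, and the convergence theory of conjugate gradients. Stochastic gradient methods have more elementary analyses, but the known ones give a larger power of $\norm{A}_F$ \cite{GST22} or treat only consistent systems without regularization \cite{CKR25}. This leaves the following question.
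\begin{quote}
\emph{Question: Does the full ridge regression bound follow from the variance of a single length-squared sample?}
\end{quote}

\subsection{Our Results}

We show that it does. Throughout, $A$ has rank $k\ge1$ and nonzero singular values $\sigma_1\ge\dots\ge\sigma_k$.

\begin{problem}[Ridge Regression]
For $A\in\R^{n\times d}$, $B\in\R^{n\times d'}$ and $\lambda\ge0$, approximate the least-norm minimizer $X^*=(A^\top A+\lambda I)^+A^\top B$ of $\norm{AX-B}_F^2+\lambda\norm{X}_F^2$.
\end{problem}

The parameters are those of \cite{CCHLW22}:\footnote{The statement in \cite{CCHLW22} prints the denominator of $\gamma$ as $\norm{AA^+X^*}_F$, where the dimensions do not match. We use the $\gamma$ of their proof: the norm of the right-hand side of the augmented least-squares problem, divided by the norm of its best fit. It is defined when $X^*\neq0$.}
\[
\kappa_\lambda^2=\frac{\lambda+\sigma_1^2}{\lambda+\sigma_k^2},\qquad
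\psi_\lambda=\frac{\norm{A}_F^2}{\lambda+\sigma_k^2},\qquad
\gamma^2=\frac{\norm{B}_F^2}{\norm{AX^*}_F^2+\lambda\norm{X^*}_F^2}.
\]

\begin{theorem}[Dynamic Ridge Regression]\label{thm:main}
A matrix $A$ can be maintained, in $O(\log(nd))$ time per turnstile update, so that the following holds. Given $B$, $\lambda\ge0$ and $\eps\in(0,1]$, put $M=\lceil\kappa_\lambda^2\psi_\lambda/\eps^2\rceil$. Algorithm~\ref{alg} returns a row sampling matrix $S\in\R^{m\times n}$ with $m=O(M\log(nd))$, and $\tX\in\R^{m\times d'}$, such that with probability at least $99/100$,
\begin{equation}\label{eq:main}
\norm{A^\top S^\top\tX-X^*}_F\le\frac{\eps\norm{B}_F}{\sqrt{\lambda+\sigma_1^2}}\le\eps\gamma\norm{X^*}_F.
\end{equation}
It runs in time $\tO(d'(1+\psi_\lambda)M)$. This is $\tO(d'\eps^{-2}\psi_\lambda^2\kappa_\lambda^2)$ when $\psi_\lambda\ge1$, and is $\tO(d'\lceil\eps^{-4}\psi_\lambda^2\kappa_\lambda^2\rceil)$ in all cases. Each entry of $A^\top S^\top\tX$ can be evaluated in $O(m)$ time.
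\end{theorem}

This implies \cite[Theorem 4]{CCHLW22}. That theorem has the same update time and the same bound on $m$. Its running time is $\tO(d'\eps^{-4}\psi_\lambda^2\kappa_\lambda^2\log d)$, its time per entry is $O(m\log(nd))$, and its error is $\eps(1+2\gamma)\norm{X^*}_F$ plus a nonnegative additive term. We do not treat the separate theorem of that paper on low-rank approximation.

As in \cite{CCHLW22}, the algorithm is told $\sigma_k$ and $\sigma_1$. A positive lower bound on the first and an upper bound on the second also suffice, with the same proof, if $\kappa_\lambda$ and $\psi_\lambda$ are computed from these bounds. Our data structure differs from theirs in one respect: it keeps one sampling tree for the column lengths, in place of a tree for the entries of each row.

\paragraph{Keeping the Residual as an Unknown.}
A gradient method must estimate $A^\top AX$ at every step. This nests a column sample inside a row sample, so the variances multiply and must be controlled by batching. We instead write the normal equations as
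\begin{equation}\label{eq:normal}
\lambda X-A^\top Y=0,\qquad AX+Y=B.
\end{equation}
Each equation contains $A$ once, so one sampled row estimates the first and one sampled column estimates the second. The resulting iteration is affine and its noise has mean zero. Hence the mean of the iterate converges geometrically, and a short run only needs to keep its variance bounded. Both facts come from one inequality, Lemma~\ref{lem:energy}. Averaging independent runs then reduces the variance. Table~\ref{tab} compares the outcome with earlier bounds.

\begin{table}[ht]
\centering
\caption{Time to compute an implicit solution, for $d'=1$ and $\psi_\lambda\ge1$. A factor depending on $B$ is omitted in the first row. The last two rows achieve error $\eps\norm{X^*}_F$.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Problem & Time & Source\\ \hline
Ridge regression & $\tO(\eps^{-4}\psi_\lambda^3\kappa_\lambda^2)$ & \cite{GST22}\\
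 & $\tO(\eps^{-4}\psi_\lambda^2\kappa_\lambda^2)$ & \cite[Theorem 4]{CCHLW22}\\
 & $\tO(\eps^{-2}\psi_\lambda^2\kappa_\lambda^2)$ & Theorem~\ref{thm:main}\\ \hline
Consistent systems, $\lambda=0$ & $\tO(\eps^{-2}\psi_0^2\kappa_0^2)$ & \cite{CKR25}\\
 & $\tO(\eps^{-2}\psi_0^2)$ & Remark~\ref{rem}\\ \hline
\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{Quantum-Inspired Regression.}
Gily\'en, Song and Tang \cite{GST22} and Shao and Montanaro \cite{SM22} run stochastic gradient methods on iterates $A^\top W$ with $W$ sparse, and we use the same representation. The simplest analysis we know of is that of Chen, Kim, Ray, Chakrabarti, Herman and Kumar \cite{CKR25}, who sample from the same row and column distributions as we do. They bound the second moments of a nested estimator with two batch sizes, and control the size of the iterates by a separate induction. They leave inconsistent systems and ridge regression as extensions. Our proof covers both, without nesting or batches. These three papers also study sampling from the solution, which is not part of Theorem~\ref{thm:main}; see \cite{CHKO26} for a lower bound on that task. Bakshi and Tang \cite{BT24} obtain a dependence of $\norm{A}_F^4/\eps^2$ for general matrix polynomials, with a high power of the degree.

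\paragraph{Primal--Dual Methods.}
Our iteration is stochastic gradient descent--ascent on the saddle-point form of ridge regression. Sampled primal--dual steps underlie the sublinear algorithms of \cite{GK95,CHW12}. The closest method is that of Balamurugan and Bach \cite{BB16}, who also draw one row and one column by squared length. Their steps take time linear in $n+d$, and their rate depends on $\norm{A}_F^2/\lambda$ rather than $\psi_\lambda$. It is known that the least singular value can substitute for strong convexity in such methods; see \cite{DH19}. Adding a cross term to the energy is the classical way to prove decay for a damped oscillator, and is developed in \cite{Vil09}. Averaging independent runs is also standard \cite{ZWSL10}. Our contribution is the observation that these ideas, with both iterates stored sparsely, prove Theorem~\ref{thm:main}.

\section{Outline}

Section~\ref{sec:prelim} fixes notation and records two elementary estimates. Section~\ref{sec:alg} gives the data structure, the algorithm and the key lemma. Appendices~\ref{app:prelim} and~\ref{app:main} contain the proofs, which use no result from the papers cited above.

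\section{Preliminaries}\label{sec:prelim}

We write $A^+$ for the pseudo-inverse, $\norm{A}$ for the spectral norm, and $\ip{X}{X'}=\operatorname{tr}(X^\top X')$. For a pair of matrices $z=(X,Y)$, let $\norm{z}_F^2=\norm{X}_F^2+\norm{Y}_F^2$. Logarithms inside $O(\cdot)$ are taken to be at least $1$, and $\tO(\cdot)$ hides factors polylogarithmic in its argument and in $nd$. As in \cite{CCHLW22}, reading an entry of the input takes constant time.

Dividing $A$ and $B$ by $\sqrt{\lambda+\sigma_k^2}$, and $\lambda$ by $\lambda+\sigma_k^2$, does not change $X^*$, $\kappa_\lambda$, $\psi_\lambda$, $\gamma$ or the bounds in \eqref{eq:main}. The algorithm can scale entries as it reads them, and divide $\tX$ by $\sqrt{\lambda+\sigma_k^2}$ at the end. So, writing $\sigma,\kappa,\psi$ for $\sigma_k,\kappa_\lambda,\psi_\lambda$, we assume from now on that
\[
\lambda+\sigma^2=1,\qquad \norm{A}_F^2=\psi,\qquad \lambda+\sigma_1^2=\kappa^2,
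\qquad\text{and we put }\alpha=\min\{1,\psi\}.
\]

\begin{definition}[Row and Column Samples]\label{def:PQ}
Draw $i$ with probability $p_i=\norm{A_{i,*}}^2/\psi$ and $j$ with probability $q_j=\norm{A_{*,j}}^2/\psi$. Put $P=e_ie_i^\top/p_i\in\R^{n\times n}$ and $Q=e_je_j^\top/q_j\in\R^{d\times d}$.
\end{definition}

For fixed $Y$ we have $\E[A^\top PY]=A^\top Y$ and
$\E\norm{A^\top PY}_F^2=\sum_{i:p_i>0}\norm{A_{i,*}}^2\norm{Y_{i,*}}^2/p_i\le\psi\norm{Y}_F^2$.
The same computation applies to $AQX$. Variance is at most the second moment, so for fixed $z=(X,Y)$,
\begin{equation}\label{eq:noise}
\xi=\bigl(A^\top(P-I)Y,\;-A(Q-I)X\bigr)
\quad\text{satisfies}\quad
\E\xi=0,\qquad \E\norm{\xi}_F^2\le\psi\norm{z}_F^2.
\end{equation}

\begin{lemma}[Size of the Solution]\label{lem:size}
Let $z^*=(X^*,B-AX^*)$ and $z_0=(0,B)$. Then $\norm{z^*}_F^2\le\norm{B}_F^2$ and $\norm{z_0-z^*}_F^2\le2\alpha\norm{B}_F^2$.
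\end{lemma}

\section{A Dynamic Data Structure for Ridge Regression}\label{sec:alg}

We store the entries of $A$ in a hash table, together with two balanced binary trees. The leaves of one hold the nonzero squared row lengths, and the leaves of the other hold the nonzero squared column lengths. Every internal node holds the sum of the leaves below it. Updating an entry of $A$ affects one leaf of each tree, and takes $O(\log(nd))$ time. In the same time, a weighted walk down from each root produces $i,p_i$ and $j,q_j$ as in Definition~\ref{def:PQ}.

\begin{algorithm}[H]
\caption{\textsc{PrimalDualRidge}}\label{alg}
\textbf{Input:} the data structure for $A$, and $B,\lambda,\kappa,\eps$, scaled as in Section~\ref{sec:prelim}\\
\textbf{Output:} $S$ and $\tX$, representing $A^\top S^\top\tX$
\begin{algorithmic}[1]
\STATE $\theta\gets1/(24(1+\psi))$,\quad $N\gets\lceil100\alpha\kappa^2/\eps^2\rceil$,\quad $T\gets\lceil(2/\theta)\ln(12N)\rceil$
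\FOR{each of $N$ independent runs}
\STATE $W_0\gets0\in\R^{n\times d'}$,\quad $V_0\gets0\in\R^{d\times d'}$, both stored sparsely
\FOR{$t=0,\dots,T-1$}
\STATE Draw fresh $P$ and $Q$ as in Definition~\ref{def:PQ}
\STATE $W_{t+1}\gets(1-\theta\lambda)W_t+\theta P(B-AV_t)$
\STATE $V_{t+1}\gets(1-\theta)V_t+\theta QA^\top W_t$
\ENDFOR
\ENDFOR
\STATE $\bar W\gets$ the average of the $N$ matrices $W_T$
\STATE Return $S$, with one row $e_i^\top$ for each distinct row index $i$ drawn, and $\tX=S\bar W$
\end{algorithmic}
\end{algorithm}

Here $A^\top W_t$ approximates the solution and $B-AV_t$ approximates the residual. The pair lies in the space $\cH$ of all $(X,Y)\in\R^{d\times d'}\times\R^{n\times d'}$ such that the columns of $X$ are in the row space of $A$. On $\cH$, define a linear map and a quadratic form by
\[
G(X,Y)=(\lambda X-A^\top Y,\;AX+Y),\qquad
\Phi(X,Y)=\norm{X}_F^2+\norm{Y}_F^2+\sigma^2\ip{X}{A^+Y}.
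\]
Then $G$ maps $\cH$ into itself, $z^*\in\cH$, and \eqref{eq:normal} says that $Gz^*=(0,B)$. The cross term in $\Phi$ is what gives a contraction even when $\lambda=0$. It appears only in the analysis.

\begin{lemma}[Contraction]\label{lem:energy}
For all $z\in\cH$ and $\theta\ge0$,
\[
\tfrac12\norm{z}_F^2\le\Phi(z)\le\tfrac32\norm{z}_F^2
\qquad\text{and}\qquad
\Phi(z-\theta Gz)\le\bigl(1-\theta+6(1+\psi)\theta^2\bigr)\Phi(z).
\]
\end{lemma}

Appendix~\ref{app:main} proves this lemma and deduces Theorem~\ref{thm:main}.

\appendix

\section{Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Let $h=\norm{AX^*}_F^2+\lambda\norm{X^*}_F^2$. The normal equations give $h=\ip{AX^*}{B}$. The columns of $X^*$ lie in the row space of $A$, so $h\ge(\sigma^2+\lambda)\norm{X^*}_F^2=\norm{X^*}_F^2$. Therefore
\[
\norm{z_0-z^*}_F^2=\norm{X^*}_F^2+\norm{AX^*}_F^2\le2h,
\qquad
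\norm{z^*}_F^2=\norm{z_0-z^*}_F^2-2h+\norm{B}_F^2\le\norm{B}_F^2.
\]
Finally, $\norm{AX^*}_F^2\le\min\{h,\psi\norm{X^*}_F^2\}\le\alpha h$. By Cauchy--Schwarz, $h^2\le\alpha h\norm{B}_F^2$, so $h\le\alpha\norm{B}_F^2$.
\end{proof}

\section{A Dynamic Data Structure for Ridge Regression}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $z=(X,Y)$. Since $\sigma^2\norm{A^+}\le\sigma\le1$, the cross term of $\Phi$ has absolute value at most $\norm{X}_F\norm{Y}_F\le\frac12\norm{z}_F^2$. This proves the first claim.

For the second, expand $\Phi(z-\theta Gz)=\Phi(z)-\theta D+\theta^2\Phi(Gz)$, where
\begin{align*}
D&=2\ip{X}{\lambda X-A^\top Y}+2\ip{Y}{AX+Y}
   +\sigma^2\ip{\lambda X-A^\top Y}{A^+Y}+\sigma^2\ip{X}{A^+(AX+Y)}\\
 &=(2\lambda+\sigma^2)\norm{X}_F^2+2\norm{Y}_F^2-\sigma^2\ip{Y}{AA^+Y}+(1+\lambda)\sigma^2\ip{X}{A^+Y}\\
 &\ge(1+\lambda)\Phi(z)\ \ge\ \Phi(z).
\end{align*}
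The second line uses $A^+AX=X$. The third uses $\ip{Y}{AA^+Y}\le\norm{Y}_F^2$ and $2\lambda+\sigma^2=2-\sigma^2=1+\lambda$. Lastly, $\lambda\le1$ and $\norm{A}\le\sqrt\psi$ give $\norm{Gz}_F\le(1+\sqrt\psi)\norm{z}_F$. By the first claim,
$\Phi(Gz)\le3(1+\sqrt\psi)^2\Phi(z)\le6(1+\psi)\Phi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{One run.} Let $z_t=(X_t,Y_t)=(A^\top W_t,\,B-AV_t)$, so that $z_0=(0,B)$. The updates give
\[
X_{t+1}=X_t-\theta(\lambda X_t-A^\top PY_t),\qquad
Y_{t+1}=Y_t-\theta(AQX_t+Y_t-B).
\]
Since $Gz^*=(0,B)$, the error $\Delta_t=z_t-z^*\in\cH$ satisfies
\begin{equation}\label{eq:rec}
\Delta_{t+1}=(I-\theta G)\Delta_t+\theta\xi_t,
\end{equation}
where $\xi_t\in\cH$ is the noise \eqref{eq:noise} at $z_t$. Write $\E_t$ for expectation conditional on the first $t$ steps. Then $\E_t\xi_t=0$ and
\[
\E_t\Phi(\xi_t)\le\tfrac32\psi\norm{\Delta_t+z^*}_F^2\le6\psi\,\Phi(\Delta_t)+3\psi\norm{z^*}_F^2.
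\]
As $\Phi$ is a quadratic form and $12(1+\psi)\theta=\frac12$, Lemma~\ref{lem:energy} yields
\[
\E_t\Phi(\Delta_{t+1})=\Phi\bigl((I-\theta G)\Delta_t\bigr)+\theta^2\,\E_t\Phi(\xi_t)
\le(1-\theta/2)\Phi(\Delta_t)+3\theta^2\psi\norm{z^*}_F^2.
\]
Also, \eqref{eq:rec} gives $\E\Delta_T=(I-\theta G)^T\Delta_0$. Iterating the last display, and Lemma~\ref{lem:energy} itself, we get
\[
\E\Phi(\Delta_T)\le e^{-\theta T/2}\Phi(\Delta_0)+6\theta\psi\norm{z^*}_F^2,
\qquad
\Phi(\E\Delta_T)\le e^{-\theta T/2}\Phi(\Delta_0).
\]

\emph{Averaging.} The average $\bar\Delta$ of $N$ independent copies of $\Delta_T$ has
\[
\E\Phi(\bar\Delta)=\tfrac1N\,\E\Phi(\Delta_T)+\bigl(1-\tfrac1N\bigr)\Phi(\E\Delta_T).
\]
Its first component is $A^\top\bar W-X^*$, and $\bar W=S^\top\tX$ because $\bar W$ vanishes outside the rows drawn. Since $12\theta\psi\le\alpha/2$,
\begin{equation}\label{eq:master}
\E\norm{A^\top S^\top\tX-X^*}_F^2\le2\,\E\Phi(\bar\Delta)
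\le3e^{-\theta T/2}\norm{\Delta_0}_F^2+\frac{\alpha}{2N}\norm{z^*}_F^2.
\end{equation}
By Lemma~\ref{lem:size} and $e^{-\theta T/2}\le1/(12N)$, this is at most $\alpha\norm{B}_F^2/N\le\eps^2\norm{B}_F^2/(100\kappa^2)$. Markov's inequality gives the first inequality of \eqref{eq:main}. The second holds because $\norm{AX^*}_F^2+\lambda\norm{X^*}_F^2\le(\lambda+\sigma_1^2)\norm{X^*}_F^2$.

\emph{Cost.} The update time was shown in Section~\ref{sec:alg}. Since $\alpha(1+\psi)\le2\psi$ and $1+\psi\le2M$, we have $N(1+\psi)=O(M)$. Hence $T=O((1+\psi)\log M)$ and $NT=O(M\log M)$. If $M\le n$ then $m\le NT=O(M\log n)$, and otherwise $m\le n<M$. An entry of $A^\top S^\top\tX$ is a sum of $m$ products.

The matrices $W_t$ and $V_t$ have at most $t$ nonzero rows. A step rescales them and computes the two rows $B_{i,*}-A_{i,*}V_t$ and $(A_{*,j})^\top W_t$, in $O(d'T)$ time. Drawing $i$ and $j$ takes $O(\log(nd))$ time. Merging the runs by row index takes $O(d'+\log n)$ time per stored row. The total is
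\[
O\bigl(NT(d'T+\log(nd))\bigr)=\tO\bigl(d'(1+\psi)M\bigr).
\]
If $\psi\ge1$, then $(1+\psi)M\le4\eps^{-2}\psi^2\kappa^2$. If $\psi<1$, then $\kappa^2\le1+\psi<2$, and so $(1+\psi)M\le2\lceil2\psi/\eps^2\rceil=O(\lceil\eps^{-4}\psi^2\kappa^2\rceil)$.
\end{proof}

\begin{remark}[Consistent Systems]\label{rem}\normalfont
Inequality \eqref{eq:master} holds for every $N$ and $T$. Suppose $\lambda=0$ and $B=AX^*$. Then $\psi\ge\kappa^2\ge1$, $\norm{z^*}_F=\norm{X^*}_F$ and $\norm{\Delta_0}_F^2\le2\kappa^2\norm{X^*}_F^2$. Taking $N=\lceil\eps^{-2}\rceil$ and $T=\lceil(2/\theta)\ln(12\kappa^2/\eps^2)\rceil$ gives mean squared error at most $\eps^2\norm{X^*}_F^2$, in time $\tO(d'\eps^{-2}\psi^2)$. This saves a factor $\kappa^2$ in construction time over \cite{CKR25}, although the output uses $\tO(\psi/\eps^2)$ rows where theirs uses $O(\psi\log(1/\eps))$.
\end{remark}

\end{document}
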